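\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{pxfonts}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\tr}{\operatorname{tr}}

\title{\large \bf A SHORT PROOF OF THE JOINT MOMENT ASYMPTOTICS FOR CHARACTERISTIC POLYNOMIALS OF RANDOM UNITARY MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

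\maketitle

\begin{abstract}
We give a short proof of the theorem of Assiotis, Keating and Warren on the joint moments of the characteristic polynomial of a random unitary matrix and its derivative. It covers their whole range of real exponents in one argument. It includes the identification of the leading coefficient with a moment of the principal value sum of a determinantal point process, and the positivity of this coefficient. The ergodic theory of infinite matrices and exchangeability are replaced by Cauchy's integral formula and the inequality $\det \mathbf{A}\le e^{\tr(\mathbf{A}-\mathbf{I})}$ for positive semidefinite matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History of the problem}

Let $\mathbf{U}$ be an $N\times N$ unitary matrix with eigenvalues $e^{\ii\theta_1},\dots,e^{\ii\theta_N}$, where $\theta_j\in[0,2\pi)$. Multiplying its characteristic polynomial by a phase gives the real function
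\begin{align*}
V_{\mathbf{U}}(\theta)=e^{\ii N\frac{\theta+\pi}{2}-\frac{\ii}{2}\sum_{j}\theta_j}\det\left(\mathbf{I}-e^{-\ii\theta}\mathbf{U}\right)=\prod_{j=1}^N 2\sin\frac{\theta_j-\theta}{2}.
\end{align*}
With $\mu_N$ the Haar probability measure on the unitary group $\mathbb{U}(N)$, the joint moments are
\begin{align*}
\mathfrak{F}_N(s,h)=\int_{\mathbb{U}(N)}|V_{\mathbf{U}}(0)|^{2s-2h}\,|V'_{\mathbf{U}}(0)|^{2h}\,d\mu_N(\mathbf{U}).
\end{align*}
They model the joint moments of Hardy's function and its derivative. Keating and Snaith \cite{KS} computed them for $h=0$. Hughes \cite{Hughes} conjectured that $N^{-s^2-2h}\mathfrak{F}_N(s,h)$ converges as $N\to\infty$, and proved this for integer exponents. Further proofs for integer exponents are in \cite{CRS}, \cite{Dehaye}, \cite{Basor}, \cite{Bailey}, and Winn \cite{Winn} treated integer $s$ and half-integer $h$.

Assiotis, Keating and Warren \cite{AKW} settled the problem for all real $s>-\frac12$ and $0\le h<s+\frac12$. They expressed $\mathfrak{F}_N(s,h)$ through the normalized trace of a Hua-Pickrell random matrix and then argued in three stages. Convergence in distribution of the trace, with a description of its limit, is taken from the work of Borodin and Olshanski \cite{BO} and Qiu \cite{Qiu} on the ergodic decomposition of measures on infinite Hermitian matrices. Convergence of the moments comes from the exchangeability of the diagonal entries. For $s\le 0$ this stage also needs the classification of ergodic measures \cite{Pickrell}, \cite{OV} and estimates for Bessel functions. Finally, the limit is shown to be non-zero by conditioning a determinantal process, using \cite{Bufetov}.

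Several later works bear on this theorem. Assiotis, Gunes and Soor \cite{AGS} carried the exchangeability method over to $\beta$-ensembles; for the unitary group their result requires $s>0$. Li and Valk\'o \cite{LV} obtained the microscopic limit of the circular Jacobi characteristic polynomial from random operators, and Assiotis and Najnudel \cite{AN} wrote that limit as a principal value product when the parameter is positive. The law of the limiting trace was connected to Painlev\'e equations in \cite{ABGS}. Bothner and Wei \cite{BW} showed by Riemann-Hilbert analysis that this law has a density and, with the theorem of \cite{AKW} as an input, gave a Painlev\'e formula for the leading coefficient.

Our purpose is to reprove the theorem of \cite{AKW} in full, including the part that rests on \cite{Qiu}, by elementary estimates at finite $N$.

\subsection{The main result}

The leading coefficient is described by the following random variable.

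\begin{defn}\label{DefX}
Let $s>-\frac12$ and $\R^*=\R\setminus\{0\}$. With $J_\nu$ the Bessel function, put
\begin{align*}
A(x)=|x|^{-\frac12}J_{s-\frac12}\left(\frac{1}{|x|}\right),\qquad B(x)=\operatorname{sgn}(x)\,|x|^{-\frac12}J_{s+\frac12}\left(\frac{1}{|x|}\right),
\end{align*}
and, extending to the diagonal by continuity,
\begin{align}\label{Kernel}
\K^{(s)}(x,y)=\frac{A(x)B(y)-A(y)B(x)}{2(x-y)},\qquad x,y\in\R^*.
\end{align}
Let $\mathsf{C}^{(s)}$ be the point process on $\R^*$, constructed in \cite{BO}, whose correlation functions are $\rho_k(x_1,\dots,x_k)=\det[\K^{(s)}(x_i,x_j)]_{i,j=1}^k$. Its principal value sum is
\begin{align}\label{PV}
\X(s)=\lim_{m\to\infty}\sum_{x\in\mathsf{C}^{(s)}}x\,\mathbf{1}\left(|x|>m^{-2}\right).
\end{align}
\end{defn}

The almost sure existence of this limit is due to Qiu \cite{Qiu}. We do not assume it, since it comes out of the proof. The following is Theorem 1.2 of \cite{AKW}.

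\begin{thm}\label{Main}
Let $s>-\frac12$ and $0\le h<s+\frac12$, and let $G$ be the Barnes $G$-function. Then
\begin{align}\label{MainLimit}
\lim_{N\to\infty}\frac{\mathfrak{F}_N(s,h)}{N^{s^2+2h}}=\frac{G(s+1)^2}{G(2s+1)}\,2^{-2h}\,\E\left[|\X(s)|^{2h}\right],
\end{align}
and this limit is finite and strictly positive.
\end{thm}

\begin{rmk}\label{Normalization}
In \cite[Theorem 2.1]{BO} the kernel is written as
\begin{align*}
\frac{1}{2\pi}\frac{\Gamma(s+1)^2}{\Gamma(2s+1)\Gamma(2s+2)}\frac{P(x)Q(y)-P(y)Q(x)}{x-y},
\end{align*}
where
\begin{align*}
P(x)&=|2/x|^{s}e^{-\ii/x}\,{}_1F_1(s;2s;2\ii/x)=2^{2s-\frac12}\,\Gamma\left(s+\tfrac12\right)A(x),\\
Q(x)&=(2/x)\,|2/x|^{s}e^{-\ii/x}\,{}_1F_1(s+1;2s+2;2\ii/x)=2^{2s+\frac32}\,\Gamma\left(s+\tfrac32\right)B(x),
\end{align*}
with $P$ defined by continuity at $s=0$. The duplication formula for $\Gamma$ turns this into (\ref{Kernel}). The Bessel form of $Q$ given in Comment 5 after that theorem, and repeated in \cite[Definition 1.1]{AKW}, has $2^{2s+\frac12}$ in place of $2^{2s+\frac32}$. This is a misprint: it would halve the kernel, whereas for $s=0$ the density must be $1/(\pi x^2)$, as in Comment 6 there. Thus $\mathsf{C}^{(s)}$ is the process that \cite{AKW} works with.
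\end{rmk}

\subsection{The strategy of proof}

As in \cite{Winn} and \cite{AKW}, a change of variables reduces the problem to the moments of the sum $\Sm_N$ of the points of an $N$-point determinantal process on $\R$, with a kernel $\K_N$. We then use two tools.

The first is the bound
\begin{align*}
\K_N(x,x)\le C\,x^{-2}(1+x^2)^{-s},
\end{align*}
uniformly in $N$ and $x$. It follows from Cauchy's formula, with no information about orthogonal polynomials.

The second is the inequality $\det\mathbf{A}\le e^{\tr(\mathbf{A}-\mathbf{I})}$. It bounds the expectation of a product $\prod_j g(\x_j)$ over the points by the exponential of an integral of $g-1$ against $\K_N(x,x)$. Since $\K_N(x,x)$ is even, the odd part of $g$ drops out, and this accounts for all the cancellation between positive and negative points. One choice of $g$ bounds every moment of $\Sm_N$ of order below $2s+1$. Another shows that the points near the origin contribute little, which identifies the limit as $\X(s)$. The same inequality, applied to the characteristic function of $\Sm_N$, shows that $\X(s)$ is not constant.

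Apart from textbook facts, we quote two results: the case $h=0$ (Theorem \ref{ThmKS}) and the pointwise limit of the correlation functions (Theorem \ref{ThmBO}). Both are explicit computations with special functions, and neither concerns $\Sm_N$. No result of \cite{AKW} or \cite{Qiu} is used.

The ingredients have precedents. The idea of discarding the points near the origin by a second moment bound is Qiu's \cite{Qiu}, who obtained the required estimate of $\K_N(x,x)$ from uniform bounds for orthogonal polynomials with generalized Jacobi weights. Bounding a polynomial by stepping off the support of the weight and using the Szeg\H{o} function is a classical device, which we associate with Geronimus \cite{Geronimus}; Lemma \ref{OnePoint} is a half-plane version of it. Determinant-trace inequalities are standard for determinantal processes, see for example \cite{GY}, and \cite{BD} for related bounds on exponential moments. Lastly, the authors of \cite{AKW} report an earlier attempt of theirs based on correlation functions, which reached only $s>\frac12$ and $h<s$. What lets us reach the full range is that we dominate $|\Sm_N|^p$ by products, so that no moment has to be expanded.

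\section{Preliminaries and proof of the main result}

From now on $s>-\frac12$ is fixed and is mostly omitted from the notation.

\subsection{Preliminaries on the Hua-Pickrell measures}

\begin{defn}
We write $\E_N$ for expectation when $(\x_1,\dots,\x_N)\in\R^N$ has probability density proportional to
\begin{align}\label{Density}
\prod_{1\le j<k\le N}(x_j-x_k)^2\prod_{j=1}^N\left(1+N^2x_j^2\right)^{-N-s},
\end{align}
and we set $\Sm_N=\x_1+\dots+\x_N$.
\end{defn}

This is the Hua-Pickrell, or pseudo-Jacobi, ensemble with its points divided by $N$. We recall the standard facts about such orthogonal polynomial ensembles, see \cite[Chapter 5]{Forrester}. Let $\psi_1,\dots,\psi_N$ be a real orthonormal basis of the space
\begin{align*}
\mathcal{H}_N=\left\{q(x)\left(1+N^2x^2\right)^{-\frac{N+s}{2}}:\ q\textnormal{ a polynomial of degree less than }N\right\}\subset L^2(\R),
\end{align*}
and let $\K_N(x,y)=\sum_{j}\psi_j(x)\psi_j(y)$. The correlation functions of the points are $\rho_{N,k}(x_1,\dots,x_k)=\det[\K_N(x_i,x_j)]_{i,j=1}^k$. For any $g:\R\to\mathbb{C}$ with $\int|g(x)|\K_N(x,x)dx<\infty$, Andr\'eief's identity states that
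\begin{align}\label{Andreief}
\E_N\left[\prod_{j=1}^Ng(\x_j)\right]=\det\mathbf{A}_g,\qquad\textnormal{where }\ \mathbf{A}_g=\left[\int_\R g(x)\psi_j(x)\psi_k(x)\,dx\right]_{j,k=1}^N.
\end{align}
The density (\ref{Density}) is invariant under changing the sign of all the points, so $\K_N(x,x)$ is even.

The following is \cite[Theorem 2.1]{BO} for real $s$. It is proved by passing to the limit in the Christoffel-Darboux formula.

\begin{thm}\label{ThmBO}
For all $k\ge1$ and $x_1,\dots,x_k\in\R^*$, we have $\rho_{N,k}(x_1,\dots,x_k)\to\rho_k(x_1,\dots,x_k)$ as $N\to\infty$.
\end{thm}

\subsection{Preliminaries on the joint moments}

For $h=0$ the moments are Selberg integrals, and Keating and Snaith \cite{KS} found the following.

\begin{thm}\label{ThmKS}
As $N\to\infty$,
\begin{align*}
\mathfrak{F}_N(s,0)=\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+2s)}{\Gamma(j+s)^2}\sim\frac{G(s+1)^2}{G(2s+1)}\,N^{s^2}.
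\end{align*}
\end{thm}

The passage to general $h$ is the change of variables of \cite{Winn} and \cite{AKW}, which we repeat.

\begin{prop}\label{Representation}
For $h\ge0$ we have $\mathfrak{F}_N(s,h)=\mathfrak{F}_N(s,0)\,(N/2)^{2h}\,\E_N\left[|\Sm_N|^{2h}\right]$.
\end{prop}

\begin{proof}
By Weyl's formula, under the probability measure $|V_{\mathbf{U}}(0)|^{2s}d\mu_N/\mathfrak{F}_N(s,0)$ the eigenangles have density proportional to $\prod_{j<k}|e^{\ii\theta_j}-e^{\ii\theta_k}|^2\prod_j|1-e^{\ii\theta_j}|^{2s}$. Put $x_j=N^{-1}\cot(\theta_j/2)$ and $w_j=1+N^2x_j^2$. Then
\begin{align*}
|e^{\ii\theta_j}-e^{\ii\theta_k}|^2=\frac{4N^2(x_j-x_k)^2}{w_jw_k},\qquad|1-e^{\ii\theta_j}|^2=\frac{4}{w_j},\qquad\left|\frac{d\theta_j}{dx_j}\right|=\frac{2N}{w_j},
\end{align*}
so the $x_j$ have the density (\ref{Density}). Finally, $V'_{\mathbf{U}}(0)/V_{\mathbf{U}}(0)=-\frac12\sum_j\cot(\theta_j/2)=-\frac N2\sum_jx_j$.
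\end{proof}

\subsection{Joint moments via the one-point function}

We begin with the estimate on which everything else rests.

\begin{lem}\label{OnePoint}
Let $C=e^{2+2|s|}/(4\pi)$. For all $N\ge1$ and $x\in\R^*$,
\begin{align*}
\K_N(x,x)\le R(x)\overset{\textnormal{def}}{=}C\,x^{-2}\left(1+x^2\right)^{-s}.
\end{align*}
\end{lem}

\begin{proof}
Fix $x$ and let $\psi=\K_N(x,\cdot)\in\mathcal{H}_N$, so that $\psi(x)=\|\psi\|_2^2=\K_N(x,x)$. Write $\psi(y)=q(y)(1+N^2y^2)^{-(N+s)/2}$. In the polynomial $z^{N-1}q(1/z)$, replace every zero in the upper half-plane by its complex conjugate. This gives a polynomial $\tilde q$ of degree less than $N$, with the same modulus on $\R$ and with no zeros in $\{\Im z>0\}$. Using principal branches, define
\begin{align*}
f(z)=\frac{z^s\,\tilde q(z)}{(z+\ii N)^{N+s}},\qquad\Im z\ge0,\ z\neq0.
\end{align*}
For $t\in\R^*$ we have $|f(t)|=|t|^{-1}|\psi(1/t)|$, and hence $\int_\R|f(t)|^2dt=\|\psi\|_2^2$.

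Let $u=1/x$. The function $f$ is holomorphic in the upper half-plane and continuous up to $\R^*$. It is $O(|z|^s)$ at the origin and $O(|z|^{-1})$ at infinity. So Cauchy's formula applies, and with the Cauchy-Schwarz inequality it gives
\begin{align}\label{Cauchy}
|f(u+\ii)|^2=\left|\frac{1}{2\pi\ii}\int_\R\frac{f(t)}{t-u-\ii}\,dt\right|^2\le\frac{\|\psi\|_2^2}{4\pi}.
\end{align}
We now compare $f(u)$ with $f(u+\ii)$, one factor at a time:
\begin{align*}
\frac{|u|^2}{|u+\ii|^2}=\frac{1}{1+x^2},\qquad|\tilde q(u)|\le|\tilde q(u+\ii)|,\qquad\frac{|u+\ii+\ii N|}{|u+\ii N|}\le1+\frac1N.
\end{align*}
The middle inequality holds because each zero of $\tilde q$ is closer to $u$ than to $u+\ii$. Since $N+s>0$ and $(1+1/N)^{2(N+s)}\le e^{2+2|s|}$, we obtain from (\ref{Cauchy}) that
\begin{align*}
x^2\psi(x)^2=|f(u)|^2\le e^{2+2|s|}\left(1+x^2\right)^{-s}|f(u+\ii)|^2\le C\left(1+x^2\right)^{-s}\|\psi\|_2^2.
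\end{align*}
As $\psi(x)=\|\psi\|_2^2=\K_N(x,x)$, this is the claim.
\end{proof}

Applying $\lambda\le e^{\lambda-1}$ to each eigenvalue shows that, for any positive semidefinite $N\times N$ matrix $\mathbf{A}$,
\begin{align}\label{DetTrace}
\det\mathbf{A}\le e^{\tr\mathbf{A}-N}.
\end{align}
Together with Lemma \ref{OnePoint}, this controls products over the points uniformly in $N$.

\begin{prop}\label{Products}
Let $g:\R\to[0,\infty)$ be measurable, with $g(x)+g(-x)\ge2$ for all $x$. Then, for all $N\ge1$,
\begin{align*}
\E_N\left[\prod_{j=1}^Ng(\x_j)\right]\le\exp\left(\int_0^\infty\big(g(x)+g(-x)-2\big)R(x)\,dx\right).
\end{align*}
\end{prop}

\begin{proof}
We may assume that the right hand side is finite. Since $\K_N(x,x)$ is even and has integral $N$,
\begin{align*}
\tr\mathbf{A}_g-N=\int_\R g(x)\K_N(x,x)\,dx-N=\int_0^\infty\big(g(x)+g(-x)-2\big)\K_N(x,x)\,dx.
\end{align*}
By Lemma \ref{OnePoint} this is at most the integral in the statement; in particular (\ref{Andreief}) applies. The matrix $\mathbf{A}_g$ is positive semidefinite because $g\ge0$, so (\ref{DetTrace}) finishes the proof.
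\end{proof}

For $0\le\delta<\epsilon\le\infty$, write
\begin{align*}
\Sm_N(\delta,\epsilon)=\sum_{j=1}^N\x_j\,\mathbf{1}\left(\delta<|\x_j|\le\epsilon\right).
\end{align*}

\begin{cor}\label{Moments}
\textnormal{(i)} For $0<p<2s+1$ we have $\sup_N\E_N\left[|\Sm_N|^p\right]<\infty$.

\noindent\textnormal{(ii)} For $0\le\delta<\epsilon\le1$ and all $N\ge1$ we have $\E_N\left[\Sm_N(\delta,\epsilon)^2\right]\le3C\epsilon$.
\end{cor}

\begin{proof}
(i) Let $g(x)=e^{px}$ for $|x|\le1$ and $g(x)=(1+|x|)^p$ for $|x|>1$. With $\mathsf{T}=\Sm_N(0,1)$,
\begin{align*}
|\Sm_N|\le|\mathsf{T}|+\sum_{|\x_j|>1}|\x_j|\le e^{|\mathsf{T}|}\prod_{|\x_j|>1}\left(1+|\x_j|\right).
\end{align*}
Since $e^{p|\mathsf{T}|}\le e^{p\mathsf{T}}+e^{-p\mathsf{T}}$, it follows that
\begin{align*}
|\Sm_N|^p\le\prod_{j=1}^Ng(\x_j)+\prod_{j=1}^Ng(-\x_j).
\end{align*}
Apply Proposition \ref{Products} to both products. The function $g(x)+g(-x)-2$ is non-negative, is $O(x^2)$ at the origin and is $O(x^p)$ at infinity. Its integral against $R$ is therefore finite when $p-2-2s<-1$.

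(ii) Let $\mathsf{T}=\Sm_N(\delta,\epsilon)$, which is bounded and symmetric. Proposition \ref{Products} with $g(x)=\exp\big(tx\mathbf{1}(\delta<|x|\le\epsilon)\big)$ gives, for real $t$,
\begin{align*}
\E_N\left[\cosh(t\mathsf{T})\right]=\E_N\left[e^{t\mathsf{T}}\right]\le\exp\left(\int_0^\epsilon\big(2\cosh(tx)-2\big)R(x)\,dx\right).
\end{align*}
Comparing the terms of order $t^2$ as $t\to0$, we get $\E_N[\mathsf{T}^2]\le2\int_0^\epsilon x^2R(x)dx$. Finally, $x^2R(x)\le\sqrt2\,C$ on $(0,1]$.
\end{proof}

Next we identify the limit of $\Sm_N$, which recovers a result of \cite{BO} and \cite{Qiu}.

\begin{prop}\label{Distribution}
The limit (\ref{PV}) exists almost surely, and $\Sm_N$ converges in distribution to $\X(s)$.
\end{prop}

\begin{proof}
By Hadamard's inequality and Lemma \ref{OnePoint}, we have $0\le\rho_{N,k}(x_1,\dots,x_k)\le\prod_iR(x_i)$. By Theorem \ref{ThmBO}, the same bound holds for $\rho_k$. Let $0<\delta<\epsilon\le\infty$ and $D=\{x\in\R:\delta<|x|\le\epsilon\}$. Since $\int_DR<\infty$, the process $\mathsf{C}^{(s)}$ almost surely has finitely many points in $D$. Denote their sum by $\Sm(\delta,\epsilon)$. Expanding the product of $1+(e^{\ii t\x_j}-1)$ over the points in $D$ gives
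\begin{align*}
\E_N\left[e^{\ii t\Sm_N(\delta,\epsilon)}\right]=1+\sum_{k=1}^\infty\frac{1}{k!}\int_{D^k}\prod_{i=1}^k\left(e^{\ii tx_i}-1\right)\rho_{N,k}(x_1,\dots,x_k)\,dx_1\cdots dx_k,
\end{align*}
and likewise for $\Sm(\delta,\epsilon)$ with $\rho_k$ in place of $\rho_{N,k}$. The integrands are dominated by $\prod_i2R(x_i)$, and $\sum_k(2\int_DR)^k/k!<\infty$. This justifies the expansions, and by Theorem \ref{ThmBO} and dominated convergence it shows that
\begin{align}\label{Truncated}
\Sm_N(\delta,\epsilon)\overset{\textnormal{d}}{\longrightarrow}\Sm(\delta,\epsilon),\ \textnormal{ as }N\to\infty.
\end{align}

It remains to remove the cut-off. By (\ref{Truncated}), Corollary \ref{Moments}(ii) and Fatou's lemma, $\E[\Sm(\delta,\epsilon)^2]\le3C\epsilon$ for $0<\delta<\epsilon\le1$. Hence $\Sm(\epsilon,1)$ is Cauchy in $L^2$ as $\epsilon\to0$. Adding $\Sm(1,\infty)$ to its limit, we obtain a random variable $\X$ with
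\begin{align*}
\E\left[\big(\X-\Sm(\epsilon,\infty)\big)^2\right]\le3C\epsilon,\qquad0<\epsilon\le1.
\end{align*}
These bounds are summable along $\epsilon=m^{-2}$, so $\Sm(m^{-2},\infty)\to\X$ almost surely. Thus (\ref{PV}) exists and $\X(s)=\X$. The last display and Corollary \ref{Moments}(ii) with $\delta=0$ now give
\begin{align*}
\left|\E_N\left[e^{\ii t\Sm_N}\right]-\E\left[e^{\ii t\X(s)}\right]\right|\le2|t|\sqrt{3C\epsilon}+\left|\E_N\left[e^{\ii t\Sm_N(\epsilon,\infty)}\right]-\E\left[e^{\ii t\Sm(\epsilon,\infty)}\right]\right|.
\end{align*}
Let $N\to\infty$, using (\ref{Truncated}), and then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The case $h=0$ is Theorem \ref{ThmKS}, so let $h>0$ and choose $p$ with $2h<p<2s+1$. By Corollary \ref{Moments}(i), the random variables $|\Sm_N|^{2h}$ are uniformly integrable. With Proposition \ref{Distribution} this gives
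\begin{align*}
\E_N\left[|\Sm_N|^{2h}\right]\longrightarrow\E\left[|\X(s)|^{2h}\right]<\infty.
\end{align*}
Proposition \ref{Representation} and Theorem \ref{ThmKS} then yield (\ref{MainLimit}). The limit is positive because $G>0$ on $(0,\infty)$ and, by Lemma \ref{NotConstant} below, $\X(s)$ is non-zero with positive probability.
\end{proof}

\begin{lem}\label{NotConstant}
We have $\left|\E\left[e^{\ii\X(s)}\right]\right|<1$. In particular, $\X(s)$ is not almost surely constant.
\end{lem}

\begin{proof}
Let $\mathbf{A}=\mathbf{A}_g$ with $g(x)=e^{\ii x}$. From the definitions of $\mathbf{A}$ and $\K_N$,
\begin{align*}
\tr\left(\mathbf{A}^*\mathbf{A}\right)=\iint\cos(x-y)\,\K_N(x,y)^2\,dx\,dy,\qquad N=\iint\K_N(x,y)^2\,dx\,dy.
\end{align*}
So (\ref{Andreief}), and (\ref{DetTrace}) applied to $\mathbf{A}^*\mathbf{A}$, give
\begin{align*}
\left|\E_N\left[e^{\ii\Sm_N}\right]\right|^2=\det\left(\mathbf{A}^*\mathbf{A}\right)\le\exp\left(-\iint\big(1-\cos(x-y)\big)\K_N(x,y)^2\,dx\,dy\right).
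\end{align*}
By Theorem \ref{ThmBO}, $\K_N(x,y)^2=\rho_{N,1}(x)\rho_{N,1}(y)-\rho_{N,2}(x,y)$ converges to $\K^{(s)}(x,y)^2$ for $x,y\in\R^*$. Proposition \ref{Distribution} and Fatou's lemma therefore show that
\begin{align*}
\left|\E\left[e^{\ii\X(s)}\right]\right|^2\le\exp\left(-\iint\big(1-\cos(x-y)\big)\K^{(s)}(x,y)^2\,dx\,dy\right).
\end{align*}
The last integral is strictly positive. Indeed, $1-\cos(x-y)>0$ almost everywhere, while $\K^{(s)}$ is continuous and $\K^{(s)}(x,-x)=-A(x)B(x)/(2x)$ is non-zero for large $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes, A. Soor, \textit{On a distinguished family of random variables and Painlev\'e equations}, Probab. Math. Phys. 2 (2021), arXiv:2009.04760.

\bibitem{AGS} T. Assiotis, M. A. Gunes, A. Soor, \textit{Convergence and an explicit formula for the joint moments of the circular Jacobi $\beta$-ensemble characteristic polynomial}, Math. Phys. Anal. Geom. 25 (2022), arXiv:2110.05406.

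\bibitem{AKW} T. Assiotis, J. P. Keating, J. Warren, \textit{On the joint moments of the characteristic polynomials of random unitary matrices}, Int. Math. Res. Not. (2022), no. 18, 14564--14603, arXiv:2005.13961.

\bibitem{AN} T. Assiotis, J. Najnudel, \textit{Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations and stochastic zeta}, arXiv:2602.08739 (2026).

\bibitem{Bailey} E. C. Bailey, S. Bettin, G. Blower, J. B. Conrey, A. Prokhorov, M. O. Rubinstein, N. C. Snaith, \textit{Mixed moments of characteristic polynomials of random unitary matrices}, J. Math. Phys. 60 (2019), 083509.

\bibitem{Basor} E. Basor, P. Bleher, R. Buckingham, T. Grava, A. Its, E. Its, J. P. Keating, \textit{A representation of joint moments of CUE characteristic polynomials in terms of Painlev\'e functions}, Nonlinearity 32 (2019), 4033--4078.

\bibitem{BO} A. Borodin, G. Olshanski, \textit{Infinite random matrices and ergodic measures}, Comm. Math. Phys. 223 (2001), 87--123. Our references are to the version arXiv:math-ph/0010015.

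\bibitem{BW} T. Bothner, F. Wei, \textit{Asymptotic analysis of a family of Painlev\'e functions with applications to CUE derivative moments}, arXiv:2511.18118 (2025).

\bibitem{BD} J. Breuer, M. Duits, \textit{The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles}, Adv. Math. 265 (2014), 441--484.

\bibitem{Bufetov} A. I. Bufetov, \textit{Multiplicative functionals of determinantal processes}, Russian Math. Surveys 67 (2012), 181--182.

\bibitem{CRS} J. B. Conrey, M. O. Rubinstein, N. C. Snaith, \textit{Moments of the derivative of characteristic polynomials with an application to the Riemann zeta function}, Comm. Math. Phys. 267 (2006), 611--629.

\bibitem{Dehaye} P.-O. Dehaye, \textit{Joint moments of derivatives of characteristic polynomials}, Algebra Number Theory 2 (2008), 31--68.

\bibitem{Forrester} P. J. Forrester, \textit{Log-gases and random matrices}, Princeton University Press, 2010.

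\bibitem{GY} H.-O. Georgii, H. J. Yoo, \textit{Conditional intensity and Gibbsianness of determinantal point processes}, J. Stat. Phys. 118 (2005), 55--84.

\bibitem{Geronimus} Ya. L. Geronimus, \textit{Orthogonal polynomials: estimates, asymptotic formulas, and series of polynomials orthogonal on the unit circle and on an interval}, Consultants Bureau, New York, 1961.

\bibitem{Hughes} C. P. Hughes, \textit{On the characteristic polynomial of a random unitary matrix and the Riemann zeta function}, PhD thesis, University of Bristol, 2001.

\bibitem{KS} J. P. Keating, N. C. Snaith, \textit{Random matrix theory and $\zeta(1/2+it)$}, Comm. Math. Phys. 214 (2000), 57--89.

\bibitem{LV} Y. Li, B. Valk\'o, \textit{Operator level limit of the circular Jacobi $\beta$-ensemble}, Random Matrices Theory Appl. 11 (2022), arXiv:2108.11039.

\bibitem{OV} G. Olshanski, A. Vershik, \textit{Ergodic unitarily invariant measures on the space of infinite Hermitian matrices}, Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 137--175.

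\bibitem{Pickrell} D. Pickrell, \textit{Mackey analysis of infinite classical motion groups}, Pacific J. Math. 150 (1991), 139--166.

\bibitem{Qiu} Y. Qiu, \textit{Infinite random matrices and ergodic decomposition of finite and infinite Hua-Pickrell measures}, Adv. Math. 308 (2017), 1209--1268, arXiv:1410.1167.

\bibitem{Winn} B. Winn, \textit{Derivative moments for characteristic polynomials from the CUE}, Comm. Math. Phys. 315 (2012), 531--562.

\end{thebibliography}

\end{document}
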